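\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
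\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\vol}{vol}

\title{Shimura classes and quadratic twists of elliptic curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a modular elliptic curve over a number field of any signature. We show that if the cohomology class of $E$ is congruent modulo $3$ to a product of Shimura classes, then a positive proportion of its quadratic twists have analytic rank zero. We verify this congruence for a curve of conductor norm $73$ over $\Q(\sqrt{-3})$ which has no complex multiplication and is not a $\Q$-curve. At least half of its twists of root number $+1$ therefore have analytic and algebraic rank zero. For these twists we also prove that the normalized central value is prime to $3$ exactly when the $3$-Selmer group is trivial. No Euler system or main conjecture is used.
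\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goldfeld's conjecture over number fields}
Let $E$ be a modular elliptic curve over a number field $F$. For a quadratic extension $K/F$ we write $\chi_K$ for its character, $\fd_K$ for its relative discriminant and $E^K$ for the twist of $E$ by $\chi_K$. We order the fields $K$ by $\Nm\fd_K$. Goldfeld's conjecture \cite{Go} takes the following form over $F$ (compare \cite{KMR}).

\begin{conjecture}\label{conj:full}
For $100\%$ of $K$, the analytic rank of $E^K$ is $0$ if its root number is $+1$, and $1$ if its root number is $-1$.
\end{conjecture}

The number of $K$ with $\Nm\fd_K<X$ grows linearly in $X$. Put
\[
N_0(E,X)=\#\{K:\ \Nm\fd_K<X,\ L(E^K/F,1)\neq0\}.
\]
The weak form of the conjecture in rank zero reads as follows.

\begin{conjecture}\label{conj:weak}
If some quadratic twist of $E$ has root number $+1$, then $N_0(E,X)\gg X$.
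\end{conjecture}

Over $\Q$, the first cases of Conjecture \ref{conj:weak} are due to James \cite{Ja} and Vatsal \cite{Vat}. Kriz and Li used congruences between Heegner points to obtain the bound $X/\log^{5/6}X$ for many curves without rational $2$-torsion \cite{KL1}, and a positive proportion for all curves with a rational $3$-isogeny \cite{KL2}. A proof of Conjecture \ref{conj:full} over $\Q$ has now been announced by OpenAI \cite{OA}. It combines Smith's theorem on Selmer coranks \cite{Sm} with a $2$-converse theorem; see also Burungale--Tian \cite{BT}.

Over a general number field, much of the algebraic theory survives. For instance, Bhargava--Klagsbrun--Lemke Oliver--Shnidman \cite{BKLS} control $3$-isogeny Selmer groups in twist families over any $F$. What is missing is the passage from Selmer groups to $L$-values. If $F$ has a complex place, the locally symmetric space of $\GL_2/F$ is not an algebraic variety. It carries neither Heegner points nor Beilinson--Kato elements, and there are no holomorphic forms of half-integral weight. Friedberg--Hoffstein \cite{FH} show analytically that $N_0(E,X)\to\infty$. Analytic methods give more for Hecke characters, and hence for CM curves (see \cite{CFD}). But we know of no earlier case of Conjecture \ref{conj:weak} over an imaginary quadratic field in which $E$ is not geometrically isogenous to its Galois conjugate.

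This paper gives a criterion for Conjecture \ref{conj:weak} over any number field, and uses it to produce such a case. Let $\fn$ be the conductor of $E$ and let $r$ be the number of archimedean places of $F$. Let $Y$ be the arithmetic orbifold of level $\Gamma_0(\fn)$ for $\PGL_2/F$. The cuspidal representation $\pi$ attached to $E$ cuts out a subspace $H^r(Y,\CC)[\pi]$ of $H^r(Y,\CC)$. Each prime $\fp\mid\fn$ with $\Nm\fp\equiv1\pmod 3$ gives a cyclic cubic covering of $Y$, and so a \emph{Shimura class} $\kappa_\fp\in H^1(Y,\FF_3)$; see \S\ref{sec:shimura}. Our hypothesis is that there are $r$ distinct such primes $\fp_1,\dots,\fp_r$ and a class $\varphi\in H^r(Y,\Z)$ with
\begin{equation}\label{eq:S}
\varphi_\CC\in H^r(Y,\CC)[\pi]\qquad\text{and}\qquad
\varphi\equiv\pm\,\kappa_{\fp_1}\cup\dots\cup\kappa_{\fp_r}\pmod 3.\tag{S}
\end{equation}

By a \emph{split family} we mean the set of all quadratic extensions $K/F$ for which $K\otimes F_v$ is prescribed at finitely many places $v$, these places including all $v\mid\fn\infty$, where the prescribed algebra is $F_v\times F_v$.

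\begin{theorem}\label{thm:main}
Let $E$ be a modular elliptic curve over a number field $F$ satisfying \eqref{eq:S}. In every split family, the fields $K$ with $L(E/F,1)L(E^K/F,1)\ne0$ have lower density at least $1/2$. In particular $N_0(E,X)\gg X$.
\end{theorem}

Let $\rho$ be a primitive cube root of unity, and consider the curve
\[
E_{73}:\quad y^2+(2+3\rho)xy+\rho^2y=x^3\qquad\text{over }\Q(\rho)=\Q(\sqrt{-3}).
\]
Its conductor is the prime $(8+9\rho)$, of norm $73$.

\begin{theorem}\label{thm:73}
The curve $E_{73}$ has no complex multiplication, is not geometrically isogenous to its conjugate, and satisfies \eqref{eq:S}. Among its quadratic twists of root number $+1$, those with
\[
L(E_{73}^K,1)\neq0\qquad\text{and}\qquad \Sel_3(E_{73}^K)=0
\]
have lower density at least $1/2$. Thus the twists of analytic and algebraic rank zero have lower density at least $73/296$ among all quadratic twists of $E_{73}$.
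\end{theorem}

\begin{remark}
These results fall short of Conjecture \ref{conj:full}. They give one half rather than all of the even twists, and say nothing about the odd ones. Moreover \eqref{eq:S} is restrictive. It is a finite check for a given curve, but $E_{73}$ is the only curve over a field other than $\Q$ for which we carry it out. Over $\Q$ it holds for $X_0(19)$, whose Shimura covering has degree $3$.
\end{remark}

\subsection{A congruence for toric periods}
Call $K$ \emph{admissible} if every place dividing $\fn\infty$ splits in $K$, every root of unity of $K$ lies in $F$, and $K$ is not of the form $F(\sqrt d)$ with $(d)$ the square of a fractional ideal. The last two conditions exclude only finitely many fields. An admissible $K$ determines a compact $r$-cycle on $Y$, and we let $P_K\in\Z$ be the value of $\varphi$ on it (\S\ref{sec:cycles}). By Waldspurger's formula, $P_K^2$ is a constant multiple of $(\Nm\fd_K)^{1/2}L(E/K,1)$.

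Write $G_K$ for the absolute Galois group of $K$, and a superscript $-$ for the part on which $\Gal(K/F)$ acts by $\chi_K$. Define
\[
\cS_K=\{\xi\in\Hom(G_K,\FF_3)^-:\ \xi\text{ is unramified outside }\fp_1\cdots\fp_r\}.
\]

\begin{theorem}\label{thm:cong}
Assume \eqref{eq:S}, and let $K$ be admissible. Then $P_K\not\equiv0\pmod3$ if and only if $\cS_K=0$.
\end{theorem}

\begin{remark}
Congruences between twisted $L$-values and class numbers at Eisenstein primes go back to Mazur \cite{Ma79}. For real quadratic twists over $\Q$, where the fundamental unit enters along with the class number, see Darmon \cite{Da} and Lecouturier--Wang \cite{LW}. The idea of combining such a congruence modulo $3$ with a count of cubic fields is that of \cite{Ja,Vat}. Shimura classes \cite{Ma77} on arithmetic $3$-manifolds are the congruence classes of Calegari--Venkatesh \cite{CV}. The point here is that this kind of Eisenstein congruence needs no $q$-expansion. It can be evaluated on toric cycles by covering space theory in every signature, and it does occur for a Bianchi form that does not come from $\Q$.
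\end{remark}

\subsection{A by-product: the BSD conjecture modulo $3$}
For a natural class of curves, $\cS_K$ is an isogeny Selmer group. This yields mod $3$ versions of both Kolyvagin's theorem and its converse.

\begin{theorem}\label{thm:bsd}
Let $E:y^2+axy+by=x^3$ with $a\in\OO_F$ and $b\in\OO_F^\times$. Assume that $E$ is modular and satisfies \eqref{eq:S}, and that $\fp_1,\dots,\fp_r$ are all the primes dividing $a^3-27b$. There is a constant $\Omega\ne0$ such that for every admissible $K$ the number
\[
\mathcal L(K)=(\Nm\fd_K)^{1/2}\,L(E^K/F,1)/\Omega
\]
is the square of an integer, and
\[
3\nmid\mathcal L(K)\iff \Sel_3(E^K/F)=0.
\]
\end{theorem}

This applies to $E_{73}$, for which the admissible fields are all $K\ne F(\sqrt{-1})$ such that $E_{73}^K$ has root number $+1$. For this curve the result extends to fields of arbitrarily large degree.

\begin{theorem}\label{thm:tower}
Let $F=\Q(\sqrt{-3})$, and let $M/F$ be an abelian extension of $3$-power degree which is unramified at $\sqrt{-3}$ and at $8+9\rho$. For a set of quadratic extensions $K/F$ of positive lower density,
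\[
L(E_{73}^K/M,1)\ne0\qquad\text{and}\qquad\Sel_3(E_{73}^K/M)=0.
\]
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:cong} proves Theorem \ref{thm:cong}. Section \ref{sec:goldfeld} deduces Theorem \ref{thm:main}, and Section \ref{sec:selmer} deduces Theorem \ref{thm:bsd}. The curve $E_{73}$ is treated in Section \ref{sec:example}, which contains the proofs of Theorems \ref{thm:73} and \ref{thm:tower}. Every computation is written out and can be checked by hand.

\section{Proof of the congruence}\label{sec:cong}

\subsection{The strategy of the proof}
The cycle attached to $K$ is the image in $Y$ of a compact abelian Lie group $\cT$ of dimension $r$. The $r$ Shimura coverings pull back to an isogeny $\cT'\to\cT$ with kernel $\FF_3^r$. The cup product of their classes is therefore the number of components of $\cT$ times the determinant of the monodromy. This is nonzero precisely when the number of components of $\cT'$ is prime to $3$, and class field theory identifies that condition with $\cS_K=0$.

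\subsection{Shimura classes}\label{sec:shimura}
Let $G=\PGL_2$ over $F$, and let $\A=F_\infty\times\A_f$ be the ad\`eles of $F$. Let $C\subset G(F_\infty)$ be the identity component of the standard maximal compact subgroup. Let $U\subset G(\A_f)$ be the image of the group of matrices in $\GL_2(\widehat\OO_F)$ that are upper triangular modulo $\fn$. We regard
\[
Y=G(F)\backslash G(\A)/CU
\]
as an orbifold. Its components are quotients of a contractible symmetric space by arithmetic groups $\Gamma$, and $H^*(Y,R)$ is the sum of the groups $H^*(\Gamma,R)$.

Let $\fp\mid\fn$ with $\Nm\fp\equiv1\pmod3$, and fix a surjection $\log_\fp:(\OO_F/\fp)^\times\to\FF_3$. The kernel of the character
\begin{equation}\label{eq:char}
U\longrightarrow\FF_3,\qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\log_\fp(a/d)
\end{equation}
defines an orbifold covering of $Y$ with group $\FF_3$. Its class is $\kappa_\fp$.

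We call $E$ modular if there is a cuspidal representation $\pi$ of $G(\A)$, cohomological with trivial coefficients, whose local parameters at the finite places are those of $E$. Then $\pi^U$ is the tensor product of $\pi_\infty$ with the line of newvectors. Let $\mathfrak g$ and $\mathfrak c$ be the Lie algebras of $G(F_\infty)$ and $C$. The space $H^r(Y,\CC)[\pi]$ consists of the de Rham classes of the closed forms in
\[
\Hom_C\bigl(\textstyle\bigwedge^r(\mathfrak g/\mathfrak c),\ \pi^U\bigr);
\]
see \cite{Ha}.

\subsection{Toric cycles}\label{sec:cycles}
Let $K$ be admissible. Embed $K$ in $M_2(F)$, and let $T\subset G$ be the resulting torus. Thus $T(F)=K^\times/F^\times$ and $T(\A)=\A_K^\times/\A^\times$. Put $K_v=K\otimes F_v$. Choose $g=(g_v)\in G(\A)$ such that
\begin{itemize}
\item $g_v^{-1}K_vg_v$ is the algebra of diagonal matrices if $v\mid\fn\infty$;
\item $g_v^{-1}\OO_{K_v}g_v\subset M_2(\OO_{F_v})$ for all other $v$.
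\end{itemize}
Let $U_T=\prod U_{T,v}$ be the image of $\widehat\OO_K^\times$ in $T(\A_f)$. Let $C_T$ be the identity component of the maximal compact subgroup of $T(F_\infty)$. Then $g^{-1}C_TU_Tg\subset CU$.

\begin{lemma}\label{lem:free}
We have $T(F)\cap C_TU_T=\{1\}$.
\end{lemma}

\begin{proof}
Let $x\in K^\times$ represent an element of the intersection, and let $\bar x$ be its conjugate over $F$. Then $x/\bar x$ has absolute value $1$ at every place, so it is a root of unity. It lies in $F$ by admissibility, and it has norm $1$, so it equals $\pm1$. If it equals $-1$, then $K=F(\sqrt d)$ with $d=x^2$. Since $x\in F_v^\times\OO_{K_v}^\times$ for all finite $v$, the element $d$ has even valuation everywhere, contrary to admissibility. Hence $x\in F^\times$.
\end{proof}

Since $T$ is anisotropic over $F$ and split at every archimedean place,
\[
\cT=T(F)\backslash T(\A)/C_TU_T
\]
is a compact abelian Lie group of dimension $r$. Conjugation by $g$ identifies its Lie algebra with the real span of $H_1,\dots,H_r$, where $H_i\in\mathfrak g$ is $\mathrm{diag}(1,0)$ at the $i$-th archimedean place. We give $\cT$ the translation-invariant orientation defined by $H_1\wedge\dots\wedge H_r$.

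By Lemma \ref{lem:free}, the group $T(F)$ acts freely on $T(\A)/C_TU_T$. So $t\mapsto tg$ defines a map $\iota$ from the manifold $\cT$ to the orbifold $Y$. We set
\[
P_K=\langle\iota^*\varphi,[\cT]\rangle\in\Z.
\]

\subsection{Proof of Theorem \ref{thm:cong}}
Let $U'$ be the kernel of the map $U\to\FF_3^r$ formed by the characters \eqref{eq:char} at $\fp_1,\dots,\fp_r$. Put $U_T'=U_T\cap gU'g^{-1}$. At $\fp_i$, the group $g^{-1}U_Tg$ consists of all diagonal matrices with unit entries. Hence $U_T/U_T'=\FF_3^r$. Put $\cT'=T(F)\backslash T(\A)/C_TU_T'$. By Lemma \ref{lem:free} there is an exact sequence of Lie groups
\begin{equation}\label{eq:isog}
0\longrightarrow\FF_3^r\longrightarrow\cT'\longrightarrow\cT\longrightarrow0.
\end{equation}
The map $t\mapsto tg$ from $\cT'$ to $G(F)\backslash G(\A)/CU'$ is $\FF_3^r$-equivariant and lifts $\iota$. So the covering \eqref{eq:isog} has class $(\iota^*\kappa_{\fp_1},\dots,\iota^*\kappa_{\fp_r})$.

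Let $\Lambda\cong\Z^r$ be the fundamental group of the identity component of $\cT$, and let $\mu:\Lambda\to\FF_3^r$ be the monodromy of \eqref{eq:isog}. Translations of $\cT$ preserve the orientation and lift to translations of $\cT'$. Hence all components of $\cT$ contribute equally to the cup product. On an $r$-dimensional torus, the product of $r$ classes of degree one is their determinant. So \eqref{eq:S} gives
\begin{equation}\label{eq:formula}
P_K\equiv\pm\,\#\pi_0(\cT)\cdot\det\mu\pmod3,
\end{equation}
where the determinant is taken in a basis of $\Lambda$. The homotopy sequence of \eqref{eq:isog} ends with
\[
\Lambda\xrightarrow{\ \mu\ }\FF_3^r\longrightarrow\pi_0(\cT')\longrightarrow\pi_0(\cT)\longrightarrow0.
\]
Thus the right side of \eqref{eq:formula} is nonzero if and only if $\Hom(\pi_0(\cT'),\FF_3)=0$.

It remains to identify this group with $\cS_K$. Its elements are the continuous homomorphisms $\xi:\A_K^\times/K^\times\to\FF_3$ that vanish on $\A^\times$ and on the preimage of $U_T'$. The norms from $K$ have index $2$ in $\A^\times/F^\times$. So $\xi$ vanishes on $\A^\times$ if and only if it vanishes on norms, that is, if and only if it lies in the minus part.

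For such $\xi$, the condition at a finite place $v\nmid\fp_1\cdots\fp_r$ says that $\xi$ is unramified above $v$. At $\fp_i$ there is no condition. Indeed $\fp_i\nmid3$, so the local component of $U_T'$ is the group of cubes in $U_{T,\fp_i}\cong\OO_{F_{\fp_i}}^\times$. Class field theory now gives $\Hom(\pi_0(\cT'),\FF_3)=\cS_K$. \qed

\section{The weak Goldfeld conjecture}\label{sec:goldfeld}

\subsection{Periods and central values}

\begin{proposition}\label{prop:wald}
There is a constant $c_\varphi$ such that for all admissible $K$,
\[
P_K^2=c_\varphi\,(\Nm\fd_K)^{1/2}\,L(E/F,1)\,L(E^K/F,1).
\]
\end{proposition}

\begin{proof}
This is a form of Waldspurger's formula; the constant can be made explicit as in \cite{MW,CST}. We check only the dependence on $K$.

Represent $\varphi_\CC$ by a form $\omega$ as in \S\ref{sec:shimura}. The vector $f=\omega(H_1\wedge\dots\wedge H_r)\in\pi^U$ does not depend on $K$. Give $T(\A)$ the product measure for which $C_T$ and every $U_{T,v}$ have volume $1$, and for which $T(F_\infty)/C_T$ has the volume form dual to $H_1\wedge\dots\wedge H_r$. By Lemma \ref{lem:free},
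\[
P_K=\int_\cT\iota^*\omega=\int_{T(F)\backslash T(\A)}f(tg)\,dt.
\]
We may assume $f\neq0$. Waldspurger's formula \cite[Proposition 7]{Wa} then states that
\[
|P_K|^2=c\cdot\frac{\vol(T(F)\backslash T(\A))}{L(1,\chi_K)}\cdot L(E/K,1)\cdot\prod_v\beta_v,
\]
with $c$ independent of $K$. Here the archimedean places are treated together as one factor, and
\[
\beta_v=\frac{L(1,\chi_{K,v})L(1,\pi_v,\mathrm{Ad})}{\zeta_v(2)L(\frac12,\pi_v)L(\frac12,\pi_v\otimes\chi_{K,v})}
\int_{T(F_v)}\frac{(\pi_v(g_v^{-1}tg_v)f_v,f_v)}{(f_v,f_v)}\,dt.
\]
By the class number formula, the quotient of the volume by $L(1,\chi_K)$ is a constant times $(\Nm\fd_K)^{1/2}$.

If $v\mid\fn\infty$, then $g_v^{-1}T(F_v)g_v$ is the diagonal torus, so $\beta_v$ is independent of $K$. If $v\nmid\fn\infty$ is unramified in $K$, then $\beta_v=1$ by the unramified computation in \cite{Wa}. Suppose finally that $v$ ramifies in $K$. Put $q=\Nm v$, and let $s^{\pm1}$ be the Satake parameters of $\pi_v$. The group $T(F_v)$ consists of two cosets of $U_{T,v}$. The nontrivial coset moves the vertex of the Bruhat--Tits tree defined by $g_v$ to a neighbour. The integral is therefore
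\[
1+\frac{q^{1/2}(s+s^{-1})}{q+1}=\frac{(1+sq^{-1/2})(1+s^{-1}q^{-1/2})}{1+q^{-1}}.
\]
This is the inverse of the normalizing factor, so again $\beta_v=1$.
\end{proof}

\subsection{Counting cubic fields}
We use the following theorem of Datskovsky--Wright \cite{DW}, written in the mass form of \cite{BSW}. For a set $\Sigma_v$ of isomorphism classes of \'etale $F_v$-algebras, put
\[
m(\Sigma_v)=\sum_{A\in\Sigma_v}\frac1{\#\Aut(A)\cdot\Nm\fd_A},
\]
with the convention that $\Nm\fd_A=1$ if $v$ is archimedean.

\begin{theorem}[Datskovsky--Wright]\label{thm:DW}
Let $n=2$ or $3$. For each place $v$ let $\Sigma_v$ be a nonempty set of \'etale $F_v$-algebras of degree $n$. For almost all $v$, assume that $\Sigma_v$ contains every algebra if $n=2$, and every algebra that is not totally ramified if $n=3$. Consider the isomorphism classes of field extensions $L/F$ of degree $n$ with $\Nm\fd_L<X$ and $L\otimes F_v\in\Sigma_v$ for all $v$. Their number, each counted with weight $1/\#\Aut(L/F)$, is asymptotic to
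\[
\frac X2\cdot\operatorname*{Res}_{s=1}\zeta_F(s)\cdot\prod_{v\mid\infty}m(\Sigma_v)\prod_{v\nmid\infty}\Bigl(1-\frac1{\Nm v}\Bigr)m(\Sigma_v).
\]
\end{theorem}

\begin{proposition}\label{prop:half}
In every split family $\cK$, the fields with $\cS_K=0$ have lower density at least $1/2$.
\end{proposition}

\begin{proof}
Let $\cK(X)$ be the set of $K\in\cK$ with $\Nm\fd_K<X$. A pair $\pm\xi$ of nonzero elements of $\Hom(G_K,\FF_3)^-$ is the same as an $S_3$-extension of $F$ containing $K$. Equivalently, it is an isomorphism class of cubic extensions $L/F$ with quadratic resolvent $K$. The character $\xi$ ramifies above $v$ if and only if $v$ is totally ramified in $L$. Hence
\[
B(X)=\sum_{K\in\cK(X)}\frac{\#\cS_K-1}2
\]
counts the cubic extensions with resolvent in $\cK(X)$ that are totally ramified at no prime other than $\fp_1,\dots,\fp_r$.

Sort these extensions by the set $I$ of indices $i$ for which $\fp_i$ is totally ramified. Then $\fd_L=\fd_K\prod_{i\in I}\fp_i^2$. For each $I$ we apply Theorem \ref{thm:DW} with $n=3$ and discriminant bound $X\prod_{i\in I}\Nm\fp_i^2$. We compare each local mass with the corresponding quadratic mass for $\cK$.

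\begin{enumerate}
\item Let $v$ be finite and not among the $\fp_i$ with $i\in I$. If $K_v$ is a field, the only cubic algebra allowed is $F_v\times K_v$, which has the same mass as $K_v$. If $K_v$ is split, the algebras allowed are $F_v^3$ and the unramified cubic field. Their total mass is $\frac16+\frac13=\frac12$, the mass of $K_v$. So the ratio is $1$.
\item Let $v=\fp_i$ with $i\in I$. Since $\Nm\fp_i\equiv1\pmod3$, there are three ramified cubic extensions of $F_v$, all cyclic. Their total mass is $\Nm\fp_i^{-2}$. With the factor $\Nm\fp_i^2$ from the discriminant bound, the ratio is $2$.
\item Let $v$ be archimedean. The only algebra allowed is $F_v^3$, and the ratio is $\frac16\big/\frac12=\frac13$.
\end{enumerate}

The sum over $I$ of the products of these ratios is $3^{-r}\sum_I2^{\#I}=1$. Noncyclic cubic fields have weight $1$ in Theorem \ref{thm:DW}, while quadratic fields have weight $\frac12$. Discarding the cyclic cubic fields, we obtain
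\[
B(X)\le\bigl(\tfrac12+o(1)\bigr)\,\#\cK(X).
\]
Each $K$ with $\cS_K\ne0$ contributes at least $1$ to $B(X)$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
All but finitely many members of a split family are admissible. If $K$ is admissible and $\cS_K=0$, then $P_K\neq0$ by Theorem \ref{thm:cong}. So $L(E/F,1)L(E^K/F,1)\ne0$ by Proposition \ref{prop:wald}. Such fields have lower density at least $1/2$ in the family by Proposition \ref{prop:half}. The family itself has positive density by Theorem \ref{thm:DW}. \qed

\section{The BSD conjecture modulo $3$}\label{sec:selmer}

\subsection{Descent by a $3$-isogeny}
Let $E$ be as in Theorem \ref{thm:bsd}. Its equation has
\[
\Delta=b^3(a^3-27b),\qquad c_4=a(a^3-24b).
\]
The prime $\fp_i$ divides $a^3-27b$ and not $3b$, so it does not divide $c_4$. Hence $E$ has multiplicative reduction at each $\fp_i$ and good reduction elsewhere, and $\fn=\fp_1\cdots\fp_r$.

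The point $Q=(0,0)$ has order $3$. Since $b$ is a unit, $Q$ reduces to a nonzero smooth point at every prime. A nonsplit one-dimensional torus over $\OO_F/\fp_i$ has $\Nm\fp_i+1$ points, a number prime to $3$. So the reduction at $\fp_i$ is split, and $Q$ generates the subgroup $\mu_3$ of the Tate curve.

\begin{lemma}\label{lem:descent}
If $K$ is admissible, then $\Sel_3(E^K/F)=0$ if and only if $\cS_K=0$.
\end{lemma}

\begin{proof}
Let $\alpha:E\to E'$ be the isogeny with kernel $\langle Q\rangle=\FF_3$, and let $\hat\alpha$ be its dual. We first find the image of $E'(K_w)/\alpha E(K_w)$ in $H^1(K_w,\FF_3)$ for each place $w$ of $K$.

If $w\nmid\fn\infty$, then $\alpha$ extends to an \'etale isogeny of abelian schemes, even when $w\mid3$. By Lang's theorem the image is the group of unramified classes. If $w\mid\fn$, then $\alpha$ is the map $\mathbb G_m/q^\Z\to\mathbb G_m/q^{3\Z}$ induced by cubing. The image is then all of $H^1(K_w,\mu_3)=K_w^\times/K_w^{\times3}$, which has order $9$. If $w\mid\infty$, then $H^1(K_w,\FF_3)=0$.

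As $3$ is odd, the local and global cohomology groups of the twist, with their Kummer images, are the minus parts of those over $K$. Therefore
\[
\Sel_\alpha(E^K/F)=\cS_K.
\]

The twisted isogenies have kernels $D=\FF_3(\chi_K)$ and $D^*=\mu_3\otimes\chi_K$. Neither has a nonzero point over $F$; for $D^*$ this holds because $K\ne F(\mu_3)$. Let $L_v\subset H^1(F_v,D)$ be the Kummer image. The Kummer images for $\hat\alpha$ are the orthogonal complements of the $L_v$. So the duality formula \cite[Theorem 2.19]{DDT} gives
\[
\frac{\#\Sel_\alpha(E^K/F)}{\#\Sel_{\hat\alpha}(E'^K/F)}=\prod_v\frac{\#L_v}{\#H^0(F_v,D)}.
\]
For $v\nmid\fn\infty$, both groups in the local factor have order $3$ if $v$ splits in $K$, and both are trivial otherwise. Each of the $r$ primes dividing $\fn$ contributes $9/3$, and each of the $r$ archimedean places contributes $1/3$. Hence the two Selmer groups have the same order.

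Since $H^0(F,D^*)=0$, there is an exact sequence
\[
0\longrightarrow\Sel_\alpha(E^K/F)\longrightarrow\Sel_3(E^K/F)\longrightarrow\Sel_{\hat\alpha}(E'^K/F).
\]
The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bsd}}
Some $P_K$ is nonzero, so Proposition \ref{prop:wald} shows that $c_\varphi L(E/F,1)\ne0$. Take $\Omega=(c_\varphi L(E/F,1))^{-1}$. Then $\mathcal L(K)=P_K^2$, and the assertion follows from Theorem \ref{thm:cong} and Lemma \ref{lem:descent}. \qed

\section{A curve over $\Q(\sqrt{-3})$}\label{sec:example}

In this section $F=\Q(\rho)$, $\OO=\Z[\rho]$, $E=E_{73}$ and $\fp=(8+9\rho)$. Here $r=1$. We have $\OO/\fp=\FF_{73}$, with $\rho\mapsto-9$. The unit group $\mu_6$ maps onto $\{\pm1,\pm8,\pm9\}$.

\subsection{The curve and its twists}\label{sec:curve}
Since $(2+3\rho)^3=-19-18\rho$, the discriminant of $E$ is
\[
\Delta=(2+3\rho)^3-27\rho^2=8+9\rho.
\]
As in Section \ref{sec:selmer}, the curve has split multiplicative reduction at $\fp$ and good reduction elsewhere. The reduction type at $\fp$ is $\mathrm I_1$. The $j$-invariant is not integral, so $E$ has no complex multiplication. The conjugate curve has good reduction at $\fp$, so the two curves are not isogenous over $\overline\Q$.

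Every elliptic curve over $\Q(\sqrt{-3})$ is modular, by Caraiani--Newton \cite{CN}. So $E$ corresponds to a cuspidal representation $\pi$. Its local parameters agree with those of $E$ up to semisimplification \cite{Var}. Since each $\pi_v$ is generic, $\pi_\fp$ is the Steinberg representation and $\pi$ is unramified at all other finite places.

The local root number of $E^K$ is $-1$ at the complex place and $\chi_{K,v}(-1)$ at each finite $v\ne\fp$. At $\fp$ it is $-1$ if $\fp$ splits in $K$, and $\chi_{K,\fp}(-1)$ otherwise. By the product formula, $E^K$ has root number $+1$ exactly when $\fp$ splits in $K$. These fields form a split family. By Theorem \ref{thm:DW} its density is
\[
\frac{1/2}{1+1/73}=\frac{73}{148}.
\]
Its only member that is not admissible is $F(\sqrt{-1})$.

\subsection{Modular symbols}
Let $\Gamma\subset\PGL_2(\OO)$ be the image of the matrices in $\GL_2(\OO)$ that are upper triangular modulo $\fp$. Since $F$ has class number one, $Y$ is the quotient of hyperbolic $3$-space by $\Gamma$.

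A \emph{modular symbol} with values in a subring $R\subset\CC$ is a $\Gamma$-invariant homomorphism $\Phi:\Div^0(\mathbb P^1(F))\to R$. We write $\Phi\{x,y\}$ for $\Phi((y)-(x))$. The homomorphism $\gamma\mapsto\Phi\{0,\gamma0\}$ is a class in $H^1(\Gamma,R)$. The exact sequence
\[
0\to\Div^0(\mathbb P^1(F))\to\Div(\mathbb P^1(F))\to\Z\to0
\]
shows that every class vanishing on the stabilizers of the cusps arises in this way. This applies in particular to the classes in $H^1(Y,\CC)[\pi]$.

We recall the description of modular symbols which comes from the tessellation of hyperbolic space by regular ideal tetrahedra \cite{Cr}. For $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\OO)$, put $m(c:d)=\Phi\{b/d,a/c\}$. Then $\Phi\mapsto m$ is a bijection from modular symbols to the functions $m:\mathbb P^1(\FF_{73})\to R$ such that, for all $u\in\mu_6$,
\begin{gather*}
m(uc:d)=m(c:d),\qquad m(d:c)=-m(c:d),\\
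m(c:d)=m(c+d:d)+m(c:c+d).
\end{gather*}
Write $m(x)=m(x:1)$. The function with $m(0)=1$, $m(\infty)=-1$ and all other values zero is a solution. The corresponding symbol $\Phi_\partial$ is the difference of the values at the two endpoints of the indicator function of $\Gamma\infty$. So its class in $H^1(\Gamma,R)$ is zero.

The number $5$ is a primitive root modulo $73$. Let
\[
\ell:\FF_{73}^\times/\mu_6\xrightarrow{\ \sim\ }\Z/12\Z
\]
be the isomorphism with $\ell(5)=1$. The first two relations say that $m(\infty)=-m(0)$, and that $m=h\circ\ell$ on $\FF_{73}^\times$ for an odd function $h$ on $\Z/12\Z$. In particular $h(0)=h(6)=0$.

The third relation is then automatic at $x=0,-1,\infty$. At the remaining points it reads
\begin{equation}\label{eq:rel}
m(x+1)-m(x)=h(\delta(x)),\qquad\text{where }\delta(x)=\ell(x+1)-\ell(x).
\end{equation}
The relations at $x$ and at $-1-x$ are equivalent, so it suffices to consider $1\le x\le36$.

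\begin{lemma}\label{lem:symbol}
The odd functions $h$ satisfying \eqref{eq:rel} are the multiples of the following one.
\[
\begin{array}{c|rrrrrrrrrrrr}
j&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
h(j)&0&1&2&-3&-2&-1&0&1&2&3&-2&-1
\end{array}
\]
It satisfies $h(j)\equiv j\pmod3$ for all $j$.
\end{lemma}

\begin{proof}
The values of $\ell$ and $\delta$ are listed in Table \ref{tab}. The relations at $x=5,2,4,6$ are, in this order,
\[
h(2)=2h(1),\quad h(4)=-h(2),\quad h(3)=h(4)-h(1),\quad h(5)=h(2)+h(3).
\]
So $h$ is determined by $h(1)$, and $h(1)=1$ gives the displayed function. For this function the table also lists $m(x)=h(\ell(x))$, and one reads off that \eqref{eq:rel} holds in all $36$ cases. The last case uses $m(37)=m(-36)=m(36)$.
\end{proof}

\begin{table}[ht]
\caption{The modular symbol of level $\fp$}\label{tab}
\centering
$\begin{array}{c|rrrrrrrrrrrr}
x&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
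\ell(x)&0&8&6&4&1&2&9&0&0&9&7&10\\
\delta(x)&8&10&10&9&1&7&3&0&9&10&3&1\\
m(x)&0&2&0&-2&1&2&3&0&0&3&1&-2\\[1ex]
x&13&14&15&16&17&18&19&20&21&22&23&24\\\hline
\ell(x)&11&5&7&8&9&8&2&5&3&3&10&6\\
\delta(x)&6&2&1&1&11&6&3&10&0&7&8&8\\
m(x)&-1&-1&1&2&3&2&2&-1&-3&-3&-2&0\\[1ex]
x&25&26&27&28&29&30&31&32&33&34&35&36\\\hline
\ell(x)&2&7&6&1&11&3&11&4&1&5&10&4\\
\delta(x)&5&11&7&10&4&8&5&9&4&5&6&0\\
m(x)&2&1&0&1&-1&-3&-1&-2&1&-1&-2&-2
\end{array}$
\end{table}

Let $\Phi$ be the $\Z$-valued modular symbol given by the function $h$ of Lemma \ref{lem:symbol} and by $m(0)=m(\infty)=0$. Let $\varphi\in H^1(\Gamma,\Z)$ be its class.

\begin{lemma}\label{lem:path}
If $a,n\in\OO$ are coprime and $n\notin\fp$, then $\Phi\{0,a/n\}\equiv\ell(n)\pmod3$.
\end{lemma}

\begin{proof}
The Euclidean algorithm in $\OO$ gives vectors
\[
(a_0,n_0)=(0,1),\ (a_1,n_1),\ \dots,\ (a_k,n_k)=(a,n)
\]
such that every $a_jn_{j-1}-a_{j-1}n_j$ is a unit. Then
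\[
\Phi\{0,a/n\}=\sum_{j=1}^k m(n_j:n_{j-1}).
\]
If neither $n_j$ nor $n_{j-1}$ lies in $\fp$, the $j$-th term is congruent to $\ell(n_j)-\ell(n_{j-1})$ modulo $3$, by Lemma \ref{lem:symbol}.

Suppose that $n_j\in\fp$, so that $0<j<k$. Then $a_jn_{j-1}$ and $a_jn_{j+1}$ are congruent modulo $\fp$ to elements of $\mu_6$. Hence $n_{j\pm1}\notin\fp$ and $\ell(n_{j+1})=\ell(n_{j-1})$. The two terms involving $n_j$ are $m(0)$ and $m(\infty)$, and both vanish. So the whole sum telescopes modulo $3$ to $\ell(n)-\ell(1)=\ell(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:73}}
By Lemma \ref{lem:symbol}, the complex modular symbols are spanned by $\Phi$ and $\Phi_\partial$. So their classes lie in $\CC\varphi$. These classes include the nonzero space $H^1(Y,\CC)[\pi]$. Hence $\varphi$ spans that space.

Take $\log_\fp$ to be $\ell$ modulo $3$, and let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$. The product $ad$ is congruent modulo $\fp$ to the unit $\det\gamma$, so $\ell(a)=-\ell(d)$. By Lemma \ref{lem:path},
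\[
\varphi(\gamma)=\Phi\{0,b/d\}\equiv\ell(d)\equiv-2\ell(d)=\ell(a/d)\pmod3.
\]
Thus $\varphi\equiv\pm\kappa_\fp\pmod 3$, which is \eqref{eq:S}.

By \S\ref{sec:curve}, the twists of root number $+1$ form a split family of density $73/148$. By Proposition \ref{prop:half}, the fields with $\cS_K=0$ have lower density at least $1/2$ in it. For each admissible such $K$, Lemma \ref{lem:descent} and Theorem \ref{thm:bsd} give $\Sel_3(E^K/F)=0$ and $L(E^K/F,1)\ne0$. The remaining assertions were proved in \S\ref{sec:curve}. \qed

\subsection{Proof of Theorem \ref{thm:tower}}
We use the congruence between twists by characters that agree modulo a prime above $3$.

For $n\in\OO$ prime to $\fp$, the ray class group of $F$ modulo $n$ is $R_n=(\OO/n)^\times/\mu_6$. If $R_n$ is nontrivial, then $\mu_6$ injects into $(\OO/n)^\times$. For a nontrivial character $\eta$ of $R_n$, put
\[
\Theta_n(\eta)=\sum_{a\in R_n}\eta(a)\,\frac{\Phi\{0,a/n\}-\Phi\{0,1/n\}}3.
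\]
The fractions in this sum are integers, by Lemma \ref{lem:path}.

The Hecke operator $T_q$ acts on $\Phi_\partial$ by $1+\Nm q$, which differs from $a_q(E)$. So $\Phi+t\Phi_\partial$ is a Hecke eigensymbol for a unique $t\in\Q$. Replacing $\Phi$ by this eigensymbol does not change $\Theta_n(\eta)$. Hence two standard identities hold (see \cite{CW,Wi}). First, if $\eta$ is primitive, then Birch's formula gives
\begin{equation}\label{eq:birch}
|\Theta_n(\eta)|=c\,(\Nm n)^{1/2}\,|L(E,\bar\eta,1)|,
\end{equation}
with $c>0$ independent of $n$ and $\eta$. Second, for a prime $q\nmid n\fp$, the relation for $T_q$ gives
\begin{equation}\label{eq:norm}
\Theta_{nq}(\eta)=\bigl(a_q(E)-\eta(q)-\bar\eta(q)\bigr)\Theta_n(\eta).
\end{equation}

\begin{lemma}\label{lem:unit}
Let $K$ be admissible, with $\fd_K=(d)$ and $\cS_K=0$. Then $3\nmid\Theta_d(\chi_K)$.
\end{lemma}

\begin{proof}
By \eqref{eq:birch} and Proposition \ref{prop:wald}, there is a constant $c'$ such that $|\Theta_d(\chi_K)|=c'P_K^2$ for all admissible $K$. Some $P_K$ is prime to $3$, so $c'$ is rational and $3$-integral. By Theorem \ref{thm:cong}, it suffices to show that $c'$ is a $3$-adic unit.

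Take $n=3-\rho$. It has norm $13$ and is congruent to $12$ modulo $\fp$. The group $R_n$ has order $2$ and is generated by the class of $2$. Let $\chi$ be its nontrivial character. Since $n-4=\rho^2$ is a unit, the vectors $(0,1),(1,2),(2,n)$ form a chain as in the proof of Lemma \ref{lem:path}. By Table \ref{tab},
\[
\Phi\{0,1/n\}=m(12)=-2,\qquad\Phi\{0,2/n\}=m(2)+m(6)=4.
\]
Hence $\Theta_n(\chi)=-2$. By \eqref{eq:birch} the twist of $E$ by $\chi$ has root number $+1$. So the field $K_0$ cut out by $\chi$ is admissible, and $c'P_{K_0}^2=2$. Thus $c'$ is a $3$-adic unit.
\end{proof}

Let $\cK$ be the split family of fields in which $\fp$ splits and every prime ramified in $M$ is inert. By Proposition \ref{prop:half}, it suffices to prove both assertions of the theorem for admissible $K\in\cK$ with $\cS_K=0$. Fix such a field, with $\fd_K=(d)$.

Let $\psi$ be a character of $\Gal(M/F)$. It is tamely ramified, so its conductor $(e)$ is squarefree, and $e$ is prime to $3d\fp$. Let $\lambda$ be the prime above $3$ in the field of values of $\psi$. Since $\psi\equiv1\pmod\lambda$, the relation \eqref{eq:norm} gives
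\[
\Theta_{de}(\chi_K\psi)\equiv\Theta_{de}(\chi_K)=\Theta_d(\chi_K)\prod_{q\mid e}\bigl(a_q(E)+2\bigr)\pmod\lambda.
\]
As $E$ has a point of order $3$, we have $a_q(E)\equiv1+\Nm q\equiv2\pmod3$. So the right side is prime to $3$, by Lemma \ref{lem:unit}. The character $\chi_K\psi$ is primitive modulo $de$. Hence \eqref{eq:birch} gives $L(E,\chi_K\bar\psi,1)\ne0$. Taking the product over $\psi$ shows that $L(E^K/M,1)\neq0$.

It remains to treat the Selmer group. Since $\Gal(M/F)$ is a $3$-group, it suffices to show that every invariant class in $\Sel_3(E^K/M)$ is zero. Both composition factors of $E^K[3]$ are $\FF_3(\chi_K)$, so $E^K(M)[3]=0$. By inflation--restriction, an invariant class is the restriction of some $\xi\in H^1(F,E^K[3])$. We check that $\xi$ satisfies the local condition at each finite place $v$.

If $v$ ramifies in $M$, then $v\nmid3$ and $\chi_{K,v}\ne1$. Local duality and the Euler characteristic formula give $H^1(F_v,E^K[3])=0$.

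If $v$ is unramified in $M$, let $w$ be a place of $K$ above $v$. The image of $\xi$ in $H^1(K_w,E)$ is split by an unramified extension. The curve $E/K_w$ has good reduction or reduction of type $\mathrm I_1$, so the special fibre of its N\'eron model is connected. By Lang's theorem this image is zero. Restriction from $H^1(F_v,E^K)[3]$ to $H^1(K_w,E)$ is injective, since $[K_w:F_v]\le2$. So the local condition holds at $v$.

Thus $\xi\in\Sel_3(E^K/F)$, and this group is zero by Lemma \ref{lem:descent}. \qed

\end{document}
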